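\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}

\begin{document}

\title{Nonlocality without inequalities for all mixed states of sufficiently low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every bipartite state of rank $r$ with a reduced state of rank larger than
$2e\,r^{2}$ admits a proof of nonlocality without inequalities. One copy of the state and
finitely many measurements suffice, whatever the weights of the mixture. The quadratic order is
optimal, since there are open sets of states of rank $r$ and reduced rank $r^{2}$ which admit no
such proof. With a larger threshold, the argument extends to any number of separately measured
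particles of arbitrary dimensions. In particular, every state of finite rank having a
single-particle reduced state of infinite rank is nonlocal.
\end{abstract}

\maketitle
%--------------------------------------------------------------------------

Hardy's argument~\cite{hardy}, like the earlier one of Greenberger, Horne and Zeilinger
(GHZ)~\cite{ghz}, refutes local hidden variables by using only the distinction between possible
and impossible events. It applies to every entangled vector of two qubits apart from the
maximally entangled ones. Goldstein~\cite{gold} carried it to higher dimensions, and Ghirardi and
Marinatto~\cite{gm} to stochastic models and to almost all state vectors of any number of
particles. The pure case is by now well understood. Maximally entangled vectors of Schmidt rank
at least three are covered by Kochen-Specker constructions~\cite{ks}, and Abramsky, Constantin
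and Ying~\cite{acy} found all the exceptional vectors of $n$ qubits. Recently Renner {\it et
al.}~\cite{renner} obtained contradictions of the GHZ type from non-maximally entangled bipartite
vectors, and Li, Scholin and Zhang~\cite{lsz} proved that, in finite dimensions, every genuinely
multipartite entangled vector is genuinely multipartite nonlocal.

Much less is known about mixed states, for which entanglement does not imply
nonlocality~\cite{werner}. Hardy's argument has been adapted to mixtures which are close enough
to a suitable pure state~\cite{gm2}. Criteria based on ranks exist for weaker properties.
Entangled states of rank two are steerable~\cite{zc}. A state whose rank is smaller than that of
one of its reduced states is distillable~\cite{hstt}, and therefore becomes nonlocal when many
copies are measured jointly~\cite{many}. To our knowledge, no condition on the ranks alone was
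known to force the nonlocality of a single copy of a mixed state, with or without inequalities.

Our purpose is to establish such a condition. Let $\sigma$ be a state of $n\geq2$ particles, of
finite rank $r$, and let $\sigma_{1}$ be the reduced state of any one of them, which we call the
first. We will show that, \emph{whenever
\begin{equation}
\label{main}
\rk\sigma_{1}>D_{n}(r)\equiv r\,\lfloor 2e^{\,n-1}r\rfloor^{\,n-1},
\end{equation}
there are finitely many single-particle measurements, and an event of positive quantum
probability, such that no local stochastic model can produce this event while avoiding the joint
outcomes of zero quantum probability.} Here $e=2.718\ldots$, and the Hilbert spaces may be
infinite dimensional. For two particles $D_{2}(r)\leq 2e\,r^{2}$, and we will see that no
threshold smaller than $r^{2}$ can work. The result of Ref.~\cite{gm} concerns $r=1$ and leaves
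out a set of measure zero. Condition~(\ref{main}) asks for a larger reduced rank, but it applies
to every $r$ and has no exceptions. We treat first two particles of finite dimension, then the
optimality of the threshold and the case of random states, and finally arbitrary systems.

%--------------------------------------------------------------------------

We begin by fixing the framework. A measurement on particle $k$ is a finite family of positive
operators on ${\cal H}_{k}$, called effects, which sum to the identity $I$.\footnote{Every such
measurement can be made projective by adding to the particle a local ancilla in a fixed pure
state. This changes neither $r$ nor the rank of $\sigma_{1}$.} A \emph{test} consists of a finite
nonempty list of measurements for each particle. Outcomes with effects $E_{1},\dots,E_{n}$ occur
jointly with the quantum probability
$P_{\sigma}(E_{1},\dots,E_{n})=\Tr[\sigma\,E_{1}\otimes\dots\otimes E_{n}]$. As in
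Ref.~\cite{gm}, a local stochastic model is given by a probability space $(\Lambda,\mu)$ and by
single-particle distributions $P_{\lambda}$, and it assigns to the outcomes $x_{k}$ of the
measurements $X_{k}$ the probability
\begin{equation}
\label{local}
\int_{\Lambda}d\mu(\lambda)\,P_{\lambda}(X_{1}=x_{1})\cdots P_{\lambda}(X_{n}=x_{n}).
\end{equation}
We say that the model \emph{respects the zeros} of the test if~(\ref{local}) vanishes whenever
the quantum probability does. A \emph{Hardy-type proof} for $\sigma$ is a test together with an
event which has positive quantum probability, but probability zero in every such model. This is
the notion also known as logical or possibilistic nonlocality~\cite{ab,acy}. It implies, in
particular, that no local model reproduces the quantum probabilities.

Call an outcome of a given measurement \emph{allowed} by $\lambda$ if its probability
$P_{\lambda}$ is positive. A test has finitely many joint outcomes. Hence, in a model which
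respects the zeros, we can remove a null set from $\Lambda$ so that for every remaining $\lambda$:
\begin{itemize}
\item[(i)] each measurement has at least one allowed outcome;
\item[(ii)] any $n$ allowed outcomes, one for each particle, have positive joint quantum
probability.
\end{itemize}
These are the only properties of the model that we use. We do not suppose that equal effects in
different measurements are treated alike.

The rank of the state enters through conditional operators. Given positive operators $E_{m}$ for
all $m\neq k$, let $\sigma_{k}(\{E_{m}\})$ be the partial trace of
$\sigma\bigotimes_{m\neq k}E_{m}$ over these particles. It is a positive operator on
${\cal H}_{k}$, and $P_{\sigma}(E_{1},\dots,E_{n})=\Tr[\sigma_{k}(\{E_{m}\})E_{k}]$. Writing
$\sigma$ and the $E_{m}$ as sums of positive operators of rank one gives
\begin{equation}
\label{rank}
\rk\sigma_{k}(\{E_{m}\})\leq r\prod_{m\neq k}\rk E_{m}.
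\end{equation}

%--------------------------------------------------------------------------

The test will be built from three facts about a single Hilbert space ${\cal H}$ of finite
dimension. The first obliges every $\lambda$ to allow a fixed fraction of a list of vectors.

\medskip\noindent
(a) \emph{For any $0<c<1/e$ there are unit vectors $u_{1},\dots,u_{N}$ and finitely many
measurements with the following properties. The outcomes carry labels in $\{1,\dots,N\}$, and the
effect of an outcome labelled $i$ is a positive multiple of $\proj{u_{i}}$. Any set of labels
which contains an outcome of each measurement has at least $cN$ elements.}
\medskip

To prove this, let $H$ be Hermitian with $\Tr H>0$, and let $g$ be a standard complex Gaussian
vector. The variable $\bra{g}H\ket{g}$ is a nonzero linear combination of independent exponential
variables, so it has a log-concave density, and its mean is $\Tr H$. A real variable with a
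log-concave density is at least equal to its mean with probability at least $1/e$~\cite{lv}. Thus
the set $\{u:\bra{u}H\ket{u}>0\}$ has uniform measure at least $1/e$ on the unit sphere. These
sets are preimages of half-spaces under $u\mapsto\proj{u}$, so they form a class of finite
Vapnik-Chervonenkis dimension. On such a class the frequencies in an independent sample converge
to the probabilities uniformly, almost surely~\cite{vc}. A long enough sample
$u_{1},\dots,u_{N}$ from the sphere therefore satisfies
\begin{equation}
\label{half}
\#\{i:\bra{u_{i}}H\ket{u_{i}}>0\}\geq cN\qquad\mbox{for all Hermitian $H$ with }\Tr H>0.
\end{equation}
For each set of labels $B$ such that $I$ lies in the convex cone generated by the $\proj{u_{i}}$
with $i\in B$, choose one corresponding decomposition of $I$, and take its nonzero terms as a
measurement. Suppose that a set $J$ contains an outcome of each of these measurements. Then $I$
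does not lie in the cone associated with the complement of $J$. This cone is closed, so the
separation theorem gives a Hermitian $H$ with $\Tr H>0$ and $\bra{u_{i}}H\ket{u_{i}}\leq0$ for all
$i\notin J$. By Eq.~(\ref{half}), $|J|\geq cN$.

The second fact is a criterion for antidistinguishability, that is, for the existence of a
measurement each of whose outcomes excludes one member of a family of states. For
one-dimensional subspaces it follows from the eigenvalue criterion of Ref.~\cite{jrs}, and the
duality with which the proof starts is that of Ref.~\cite{bjop}.

\medskip\noindent
(b) \emph{Let $P_{i}$, $i\in J$, be a finite nonempty family of projectors whose average is at
most $I/2$. Then there is a measurement $\{E_{i}\}_{i\in J}$ with $E_{i}P_{i}=0$ for all $i$.}
\medskip

The sums $\sum_{i}E_{i}$ with $E_{i}\geq0$ and $E_{i}P_{i}=0$ form a convex cone. It is closed,
because a bound on such a sum bounds each term. If it does not contain $I$, there is a Hermitian
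$K$ with $\Tr K>0$ and $\bra{v}K\ket{v}\leq0$ for all $v\in\ker P_{i}$ and all $i$. Split
$K=K_{+}-K_{-}$ into positive and negative parts, and let $\Pi$ project onto the range of
$K_{+}$. Fix $i$, and choose an orthonormal basis $\{v_{l}\}$ of $\ker P_{i}$ such that
$\bra{v_{l}}\Pi\ket{v_{m}}=t_{l}\delta_{lm}$. The vectors $\Pi v_{l}$ are mutually orthogonal,
and so are the vectors $(I-\Pi)v_{l}$. Write them as $\sqrt{t_{l}}\,a_{l}$ and
$\sqrt{1-t_{l}}\,b_{l}$, where $a_{l}$ and $b_{l}$ are unit vectors, or zero if their coefficient
vanishes. The numbers $x_{l}=\bra{a_{l}}K_{+}\ket{a_{l}}$ and
$y_{l}=\bra{b_{l}}K_{-}\ket{b_{l}}$ obey $\sum_{l}x_{l}\leq\Tr K_{+}$ and
$\sum_{l}y_{l}\leq\Tr K_{-}$. The condition $\bra{v_{l}}K\ket{v_{l}}\leq0$ reads
$t_{l}x_{l}\leq(1-t_{l})y_{l}$, whence
\begin{equation}
t_{l}x_{l}=t_{l}(1-t_{l})x_{l}+t_{l}^{2}x_{l}\leq t_{l}(1-t_{l})(x_{l}+y_{l})
\leq\frac{x_{l}+y_{l}}{4}.
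\end{equation}
Summing over $l$ and using $\Tr K_{-}<\Tr K_{+}$, we find
\begin{equation}
\Tr[K_{+}(I-P_{i})]\leq\frac{\Tr K_{+}+\Tr K_{-}}{4}<\frac{\Tr K_{+}}{2}.
\end{equation}
So $\Tr[K_{+}P_{i}]>\frac12\Tr K_{+}$ for every $i$, and the average of the $P_{i}$ cannot be at
most $I/2$. This proves (b).

The conditional supports of a general state need not satisfy the hypothesis of (b). For instance,
they may all contain the same vector. The third fact shows that this can always be repaired by a
filter which differs from the identity only on a subspace of dimension proportional to $r$,
however large ${\cal H}$ is. It is a constrained version of the scaling to isotropic position
which underlies Tyler's estimator, Forster's transform and the geometric Brascamp-Lieb
inequalities~\cite{scaling}. The determinant functional used below, and the dimension condition
which controls it, come from that literature.

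\medskip\noindent
(c) \emph{Let $R_{1},\dots,R_{N}$ be subspaces of dimension at most $r$, and let $j>0$. There is
an operator $0\leq T\leq I$ such that, if $P_{i}$ denotes the projector onto $TR_{i}$,}
\begin{equation}
\label{filter}
\rk(I-T^{2})\leq jr,\qquad\frac1N\sum_{i=1}^{N}P_{i}\leq\frac{I}{j}.
\end{equation}

Put $w=j/N$ and $\Delta(V)=w\sum_{i}\dim(R_{i}\cap V)-\dim V$. Among the subspaces which maximize
$\Delta$, let $V$ be one of largest dimension. Since $\Delta(V)\geq\Delta(\{0\})=0$,
\begin{equation}
\label{dimV}
\dim V\leq w\sum_{i}\dim(R_{i}\cap V).
\end{equation}
If $V={\cal H}$, then $T=0$ satisfies Eq.~(\ref{filter}). Otherwise let $R'_{i}$ be the
orthogonal projection of $R_{i}$ into $V^{\perp}$, whose dimension is
$r_{i}=\dim R_{i}-\dim(R_{i}\cap V)$. For a nonzero subspace $L\subseteq V^{\perp}$ we have
$\dim(R_{i}\cap(V\oplus L))=\dim(R_{i}\cap V)+\dim(R'_{i}\cap L)$ and
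$\Delta(V\oplus L)<\Delta(V)$. Consequently
\begin{equation}
\label{stable}
w\sum_{i}\dim(R'_{i}\cap L)<\dim L.
\end{equation}
Let $M_{i}:\mathbb{C}^{r_{i}}\to V^{\perp}$ be an isometry with range $R'_{i}$. On the operators
$0<G\leq I$ of $V^{\perp}$ consider
\begin{equation}
\Phi(G)=w\sum_{i}\ln\det(M_{i}^{\dagger}GM_{i})-\ln\det G,
\end{equation}
where the terms with $r_{i}=0$ are omitted.

We check that $\Phi$ attains its infimum. Take a minimizing sequence, let $d=\dim V^{\perp}$, and
denote the eigenvalues of a member of the sequence by $g_{1}\leq\dots\leq g_{d}$, with
$g_{d+1}=1$. After passing to a subsequence, the corresponding ordered orthonormal eigenbases
converge. Let $L_{l}$ be the span of the first $l$ vectors of the limiting basis, and let $C_{i}$
be the set of the $r_{i}$ indices $l$ with
$\dim(R'_{i}\cap L_{l})>\dim(R'_{i}\cap L_{l-1})$. The space $R'_{i}$ has a basis of vectors
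whose last nonzero coordinates occupy the positions in $C_{i}$. Hence the minor of $M_{i}$ with
rows $C_{i}$ is nonzero in the limiting basis, and it is eventually bounded away from zero in the
eigenbases of the sequence. By the Cauchy-Binet formula, $\det(M_{i}^{\dagger}GM_{i})$ is then at
least a positive constant times $\prod_{l\in C_{i}}g_{l}$. Put
$\delta_{l}=l-w\sum_{i}\dim(R'_{i}\cap L_{l})$, so that $\delta_{0}=0$, while $\delta_{l}>0$ for
$l\geq1$ by Eq.~(\ref{stable}). Along the sequence we obtain, for some constant $C$,
\begin{equation}
\Phi(G)+C\geq-\sum_{l=1}^{d}(\delta_{l}-\delta_{l-1})\ln g_{l}
=\sum_{l=1}^{d}\delta_{l}\ln\frac{g_{l+1}}{g_{l}}
\geq\Big(\min_{l\geq1}\delta_{l}\Big)\ln\frac{1}{g_{1}}.
\end{equation}
Thus $g_{1}$ stays away from zero, and a subsequence converges to a minimizer $G>0$.

Let $T=G^{1/2}$. The projector onto $TR'_{i}$ is
$P_{i}=TM_{i}(M_{i}^{\dagger}GM_{i})^{-1}M_{i}^{\dagger}T$, and for Hermitian $H$
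\begin{equation}
\label{deriv}
\frac{d}{dt}\,\Phi\big(T(I+tH)T\big)\Big\vert_{t=0}
=\Tr\Big[H\Big(w\sum_{i}P_{i}-I\Big)\Big].
\end{equation}
This derivative is nonnegative whenever $T(I+tH)T\leq I$ for small $t>0$. Every $H\leq0$ is
admissible, so $w\sum_{i}P_{i}\leq I$. The projector onto the span $U$ of the eigenvectors of $G$
with eigenvalue less than $1$ is admissible too, and it gives $\dim U\leq w\sum_{i}r_{i}$.
Finally we extend $T$ by zero on $V$. Then $TR_{i}=TR'_{i}$, and by Eq.~(\ref{dimV})
\begin{equation}
\rk(I-T^{2})=\dim V+\dim U\leq w\sum_{i}\dim R_{i}\leq jr,
\end{equation}
which completes the proof of (c).

%--------------------------------------------------------------------------

Consider now a state $\sigma$ of rank $r$ on a finite-dimensional space
${\cal H}_{1}\otimes{\cal H}_{2}$, with $\rk\sigma_{1}>D_{2}(r)$. Choose $c<1/e$ so close to
$1/e$ that $\lfloor2r/c\rfloor=\lfloor2er\rfloor$. The test contains measurements of three kinds.

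On the first particle we take the measurements provided by (a), and we write $X$ for any one of
them. Let $R_{i}\subseteq{\cal H}_{2}$ be the range of $\sigma_{2}(\proj{u_{i}})$. By
Eq.~(\ref{rank}) its dimension is at most $r$, so (c) applies with $j=2/c$. It yields a filter
$T$, projectors $P_{i}$, and an effect
\begin{equation}
\label{F}
F=I-T^{2},\qquad\rk F\leq\lfloor2er\rfloor.
\end{equation}

On the second particle we take one measurement for each set of labels $J$ with $|J|\geq cN$.
Meeting each strategy of one observer with an excluding measurement of the other is the device
used by Renner {\it et al.}~\cite{renner}. In our case the measurements will have one further
outcome, with the same effect $F$ for all $J$. By Eq.~(\ref{filter}),
\begin{equation}
\label{avg}
\frac{1}{|J|}\sum_{i\in J}P_{i}\leq\frac{1}{cN}\sum_{i=1}^{N}P_{i}\leq\frac{I}{2},
\end{equation}
so (b) gives a measurement $\{E_{J,i}\}_{i\in J}$ with $E_{J,i}P_{i}=0$. We define $Y_{J}$ to
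have the effect $TE_{J,i}T$ for the outcome $i\in J$ and the effect $F$ for the outcome $0$. These
effects sum to $T^{2}+F=I$, and $TE_{J,i}T$ annihilates $R_{i}$.

Lastly, let $Q$ project onto the kernel of $\sigma_{1}(F)$, and let $Z$ be the measurement on the
first particle with effects $Q$ and $I-Q$ for the outcomes $1$ and $0$. By Eqs.~(\ref{rank})
and~(\ref{F}), $\rk(I-Q)\leq D_{2}(r)<\rk\sigma_{1}$. The quantum probabilities therefore
satisfy
\begin{eqnarray}
\label{z1} P_{\sigma}(X=i,\,Y_{J}=i)&=&0\qquad\mbox{for all $X$, all $J$ and all $i\in J$},\\
\label{z2} P_{\sigma}(Z=1,\,Y_{J}=0)&=&0\qquad\mbox{for all $J$},\\
\label{z3} P_{\sigma}(Z=1)&\neq&0.
\end{eqnarray}

Let a local stochastic model respect the zeros of this test. Divide $\Lambda$ into the sets
\begin{equation}
\Lambda_{J}=\{\lambda\in\Lambda:\mbox{the labels allowed by $\lambda$ in at least one of the
measurements $X$ form the set $J$}\}.
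\end{equation}
By (i) and (a), $\Lambda_{J}$ is empty unless $|J|\geq cN$, in which case $Y_{J}$ belongs to the
test. Let $\lambda\in\Lambda_{J}$. By (ii) and Eq.~(\ref{z1}), $\lambda$ allows none of the
outcomes $i\in J$ of $Y_{J}$. It must then allow $Y_{J}=0$, and by (ii) and Eq.~(\ref{z2}) it
does not allow $Z=1$. Hence $P_{\lambda}(Z=1)=0$ throughout $\Lambda$, in conflict with
Eq.~(\ref{z3}). We conclude that \emph{every bipartite state with $\rk\sigma_{1}>D_{2}(r)$ has a
Hardy-type proof.} The restriction to finite dimensions will be removed below.

The event which exposes the nonlocality is the single outcome $Z=1$. Let
$s_{1}\geq s_{2}\geq\dots$ be the eigenvalues of $\sigma_{1}$. A projector of rank at most $D$
has expectation at most $s_{1}+\dots+s_{D}$, so
\begin{equation}
\label{prob}
P_{\sigma}(Z=1)\geq\sum_{i>D_{2}(r)}s_{i}\geq1-2e\,r^{2}s_{1}.
\end{equation}
Neither the hypothesis nor the zeros depend on the weights of the mixture. For example, let
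$\psi$ have Schmidt rank larger than $2e(s+1)^{2}$, and let $\omega$ be any state of rank at most
$s$. Then $p\proj{\psi}+(1-p)\omega$ satisfies Eq.~(\ref{main}) for every $0<p\leq1$, however
small $p$ may be.

Our test is finite but large, and we have not tried to minimize it. The pattern of
Refs.~\cite{hardy,gold,gm}, with two measurements on each side, cannot replace it. That pattern
requires effects $A_{k},B_{k}$ for which $P_{\sigma}(A_{1},A_{2})$, $P_{\sigma}(B_{1},I-A_{2})$
and $P_{\sigma}(I-A_{1},B_{2})$ vanish while $P_{\sigma}(B_{1},B_{2})$ does not. Identify vectors
with their coefficient matrices, and transpose the effects of the second particle. The three
zeros say that $A_{1}MA_{2}=0$, $B_{1}M=B_{1}MA_{2}$ and $MB_{2}=A_{1}MB_{2}$ for every $M$ in
the support of $\sigma$. If the support contains the maximally entangled vector $M=I$, then
$A_{2}A_{1}=(A_{1}A_{2})^{\dagger}=0$ and $B_{2}=A_{1}B_{2}$. It follows that
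$B_{1}MB_{2}=B_{1}MA_{2}A_{1}B_{2}=0$ throughout the support, so the fourth probability vanishes
as well, in any dimension.

%--------------------------------------------------------------------------

We turn to the optimality of the threshold. Suppose that, in every test, each pair of outcomes of
positive quantum probability extends to a choice of one outcome for each measurement which
satisfies (ii). A mixture of these deterministic choices is a local model with exactly the quantum
zeros, so in this case $\sigma$ has no Hardy-type proof.

Take ${\cal H}_{1}=\mathbb{C}^{r^{2}}$ and ${\cal H}_{2}=\mathbb{C}^{r}$, and let
\begin{equation}
\label{ex1}
\sigma=\sum_{m=1}^{r}\proj{\psi_{m}},\qquad
\ket{\psi_{m}}=\sum_{l=1}^{r}\ket{\phi_{ml}}\otimes\ket{l},\qquad
\sum_{m,l}\Vert\phi_{ml}\Vert^{2}=1,\qquad
\Big\Vert\sum_{m}\phi_{mm}\Big\Vert^{2}>r-1,
\end{equation}
with linearly independent vectors $\phi_{ml}$. The last expression equals $r$ when
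$\phi_{ml}=\delta_{ml}\chi/\sqrt r$ for a unit vector $\chi$, so every linearly independent
normalized family close to this one qualifies. Such states have rank $r$ and
$\rk\sigma_{1}=r^{2}$. They form an open subset of the states of rank $r$, since nearby states of
the same rank have nearby decompositions. For a vector $a\in{\cal H}_{1}$ we have
$\sigma_{2}(\proj{a})=A_{a}A_{a}^{\dagger}$, where $(A_{a})_{lm}=\langle a\vert\phi_{ml}\rangle$.
Split the effects of any measurement of the first particle into terms of rank one, so that
$\sum_{a}\proj{a}=I$. Then Eq.~(\ref{ex1}) gives
\begin{equation}
\sum_{a}|\Tr A_{a}|^{2}>(r-1)\sum_{a}\Tr A_{a}A_{a}^{\dagger}.
\end{equation}
A singular $r\times r$ matrix obeys $|\Tr A|^{2}\leq(r-1)\Tr AA^{\dagger}$, by the
Cauchy-Schwarz inequality for its singular values (this is the Schmidt number bound of
Ref.~\cite{th}). So some $A_{a}$ is invertible. Every measurement of the first particle thus has
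an outcome whose conditional operator is invertible, and this outcome has positive probability
jointly with every nonzero effect of the second particle. Given a pair with
$P_{\sigma}(E_{1},E_{2})>0$, choose such an outcome in all the other measurements of the first
particle. In all the other measurements of the second, choose an outcome of positive probability
jointly with $E_{1}$. Property (ii) holds. Therefore \emph{there is a nonempty open set of states
of rank $r$, with $\rk\sigma_{1}=r^{2}$, which have no Hardy-type proof.} The best threshold for
two particles lies between $r^{2}$ and $2e\,r^{2}$, even if one disregards a set of states of
measure zero. We do not know the exact constant.

The quadratic order is needed also when the two dimensions are equal. Let $s\geq2$ and
$s\leq d\leq s^{2}/2$, and consider on $\mathbb{C}^{d}\otimes\mathbb{C}^{d}$ the state
\begin{equation}
\sigma^{0}=\kappa\sum_{i=1}^{s}\proj{i,i}+\kappa\sum_{m=1}^{s}\proj{\chi_{m}},
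\end{equation}
where $\kappa$ is a normalization constant. For generic $\chi_{m}$ its rank is $2s$, any $d$ of
the $s^{2}$ vectors $(I\otimes\bra{i})\ket{\chi_{m}}$ with $i,m\leq s$ span $\mathbb{C}^{d}$, and
the same holds with the particles exchanged. For a unit vector $a$, the number of $i\leq s$ with
$\bra{a,i}\sigma^{0}\ket{a,i}=0$ is then at most $(d-1)/s<s/2$, and likewise on the other side.
By compactness there are $\eta>0$ and a neighbourhood of $\sigma^{0}$ such that, for every
$\sigma$ in it and all unit vectors $a,b$, some $i\leq s$ satisfies
\begin{equation}
\label{eta}
\bra{a,i}\sigma\ket{a,i}\geq\eta,\qquad\bra{i,b}\sigma\ket{i,b}\geq\eta.
\end{equation}
Shrink the neighbourhood so that $\Vert\sigma-\sigma^{0}\Vert<\kappa(\eta/d)^{4}$. If
$P_{\sigma}(E_{1},E_{2})>0$, there are unit eigenvectors $a$ of $E_{1}$ and $b$ of $E_{2}$ with
positive eigenvalues. Choose $i$ as in Eq.~(\ref{eta}), and put
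$\tau=\sigma_{2}(\proj{a})\leq I$. Split any measurement of the second particle into nonzero terms
$\proj{v}$. Since $\sum_{v}\langle i\vert v\rangle\bra{v}\tau\ket{i}\geq\eta$ and
$\sum_{v}\Vert v\Vert^{2}=d$, one of them has
$|\langle i\vert v\rangle\bra{v}\tau\ket{i}|\geq\eta\Vert v\Vert^{2}/d$. Then $\tau v\neq0$, so
the outcome containing $v$ is possible jointly with $E_{1}$, and
$|\langle i\vert v\rangle|\geq\eta\Vert v\Vert/d$. In the same way each measurement of the first
particle has an outcome which is possible jointly with $E_{2}$ and contains a term $\proj{u}$ with
$|\langle i\vert u\rangle|\geq\eta\Vert u\Vert/d$. These outcomes are also possible jointly with
each other, because
\begin{equation}
\bra{u,v}\sigma\ket{u,v}\geq\big[\kappa(\eta/d)^{4}-\Vert\sigma-\sigma^{0}\Vert\big]
\Vert u\Vert^{2}\Vert v\Vert^{2}>0.
\end{equation}
No state in the neighbourhood has a Hardy-type proof. On
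$\mathbb{C}^{d}\otimes\mathbb{C}^{d}$, where $\sigma_{1}$ is generically invertible, almost all
states of rank $r$ thus have such a proof when $r<\sqrt{d/(2e)}$, and this is false for every
even $r$ with $\sqrt{8d}\leq r\leq2d$.

If we ask only for most states, instead of almost all, the rank may be proportional to $d$ and
the conclusion becomes stronger. Let $t>0$ and $q=r/d\leq1/(2e)-t$, and let the support of
$\sigma$ be a uniformly random subspace of dimension $r$, that is, the span of $r$ independent
Gaussian vectors. Denote by $P_{u}$ the projector onto the range of $\sigma_{2}(\proj{u})$, which
depends on $\sigma$ only through its support, and by $\bar P$ its average over the unit sphere.
Suppose that $\Vert\bar P\Vert<1/(2e)$, and choose $c$ with $2\Vert\bar P\Vert<c<1/e$. By the law
of large numbers, the sample in (a) can be taken to satisfy also
$N^{-1}\sum_{i}P_{u_{i}}\leq cI/2$. Equation~(\ref{avg}) then holds with $T=I$. In that case
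$F=0$, the outcome $Y_{J}=0$ is impossible, and all the sets $\Lambda_{J}$ are empty.

We estimate $\Vert\bar P\Vert$ by the method of Ahlswede and Winter~\cite{aw}. For a fixed
orthonormal basis $f_{1},\dots,f_{d}$, the $P_{f_{l}}$ are independent uniformly random
projectors of rank $r$. For $\theta>0$ Hoeffding's lemma gives
$\mathbb{E}\exp(\theta P_{f_{l}})=(1-q+qe^{\theta})I\leq e^{\theta q+\theta^{2}/8}I$. Repeated
use of the Golden-Thompson inequality $\Tr e^{A+B}\leq\Tr e^{A}e^{B}$ yields
\begin{equation}
\mathbb{E}\,\Tr\exp\Big(\theta\sum_{l}P_{f_{l}}\Big)\leq d\,e^{d(\theta q+\theta^{2}/8)}.
\end{equation}
The average of $\sum_{l}P_{f_{l}}$ over all bases is $d\bar P$, and $\Tr\exp$ is convex, so the
same bound holds for $\mathbb{E}\,\Tr\exp(\theta d\bar P)$. Markov's inequality with $\theta=4t$
shows that $\Vert\bar P\Vert\geq q+t$ has probability at most $d\,e^{-2dt^{2}}$. Hence \emph{for
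$r\leq(1/(2e)-t)d$, with probability at least $1-d\,e^{-2dt^{2}}$, there is a test whose zeros no
local model respects}, which is a contradiction of the GHZ type. The linear order cannot be
improved. Product vectors form a projective variety of dimension $2d-2$, so for $r\geq2d-1$
almost surely none of them is orthogonal to the support, and all pairs of nonzero effects have
positive probability.

%--------------------------------------------------------------------------

We now pass to $n$ particles, each measured separately, still in finite dimensions. Choose $c<1/e$
so that $j=2/c^{\,n-1}$ satisfies $\lfloor jr\rfloor=\lfloor2e^{\,n-1}r\rfloor$, and give every
particle the measurements provided by (a). Fix $k\geq2$. Each tuple ${\bf i}$ of labels, one for
each particle other than $k$, determines $n-1$ vectors and hence a conditional operator on
${\cal H}_{k}$. Its range $R_{\bf i}$ has dimension at most $r$, by Eq.~(\ref{rank}). Applying
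(c) to the list of all the $R_{\bf i}$, we get a filter $T_{k}$ and an effect
\begin{equation}
F_{k}=I-T_{k}^{2},\qquad\rk F_{k}\leq\lfloor2e^{\,n-1}r\rfloor.
\end{equation}
If a set $J$ contains at least a fraction $c^{\,n-1}$ of the tuples, the projectors onto
$T_{k}R_{\bf i}$ have average at most $I/2$ over $J$. As before, (b) provides a measurement
$Y_{k,J}$ on particle $k$ in which the effect of each outcome ${\bf i}\in J$ annihilates
$R_{\bf i}$ and the remaining effect is $F_{k}$. We include all these measurements in the test.

Given $\lambda$, let $J$ be the set of the tuples all of whose labels are allowed. It is a product
of $n-1$ sets, each containing at least a fraction $c$ of the labels, so $Y_{k,J}$ is in the test.
By (ii) none of its outcomes ${\bf i}\in J$ is allowed. We have shown, using only
$\rk\sigma\leq r$, that (i) and (ii) force $\lambda$ to allow an outcome with effect $F_{k}$ for
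each $k\geq2$. Moreover, by Eq.~(\ref{rank}),
\begin{equation}
\label{rankn}
\rk\sigma_{1}(F_{2},\dots,F_{n})\leq D_{n}(r).
\end{equation}
Let $Q$ project onto the kernel of this operator, and add the measurement $\{Q,I-Q\}$ on the
first particle. Since $P_{\sigma}(Q,F_{2},\dots,F_{n})=0$, no $\lambda$ allows the outcome $Q$.
Its quantum probability is at least $\sum_{i>D_{n}(r)}s_{i}$, which is positive under
Eq.~(\ref{main}).

We do not claim that $D_{n}(r)$ has the optimal order for $n\geq3$. For almost all states the
dependence on $n$ can be removed by conditioning, as in Refs.~\cite{pr,gm}. Give each particle
$k\geq3$ one measurement in a fixed basis, and select one of its outcomes. If $\lambda$ allows the
selected outcomes, then (i) and (ii) hold for the conditional state of the first two particles.
This state has rank at most $r$, and for almost all $\sigma$ its reduced state on ${\cal H}_{1}$
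has rank $\min(\dim{\cal H}_{1},r\dim{\cal H}_{2})$, because its support is spanned by
$r\dim{\cal H}_{2}$ generic vectors. The bipartite test then forbids the joint occurrence of
$Z=1$ and the selected outcomes. Thus almost all states of rank $r$ have a Hardy-type proof as
soon as $\dim{\cal H}_{1}>2e\,r^{2}$ and $\dim{\cal H}_{2}>2e\,r$, for any number and any finite
dimensions of the other particles.

It remains to admit separable spaces of infinite dimension. Assume Eq.~(\ref{main}), and fix
$0<p<\sum_{i>D_{n}(r)}s_{i}$. For projectors $\Pi_{k}$ of finite rank put
$\Pi=\bigotimes_{k}\Pi_{k}$, and let $\tau$ be the reduced operator of $\Pi\sigma\Pi$ on
${\cal H}_{1}$. As the $\Pi_{k}$ increase to the identity, $\tau$ tends to $\sigma_{1}$ in trace
norm. We can therefore choose them so that the eigenvalues of $\tau$ after the first $D_{n}(r)$
sum to more than $p$. Let $\Pi'_{k}$ project onto the sum of the ranges of $\Pi_{k}$ and of
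$\sigma_{k}(\{\Pi_{m}\})$. By Eq.~(\ref{rank}) it has finite rank. With
$\Pi'=\bigotimes_{k}\Pi'_{k}$, the state $\sigma'\propto\Pi'\sigma\Pi'$ has rank at most $r$ and
lives on a product of finite-dimensional spaces.

Construct for $\sigma'$ the measurements of (a), the measurements $Y_{k,J}$ and the effects
$F_{k}$, and complete each measurement on particle $k$ with the further effect $I-\Pi'_{k}$. Let
$Q$ project onto the intersection of the range of $\Pi_{1}$ with the kernel of
$\sigma_{1}(F_{2},\dots,F_{n})$. Add the measurement $\{Q,I-Q\}$ on the first particle and
$\{\Pi_{k},I-\Pi_{k}\}$ on each of the others. By Eq.~(\ref{rankn}),
$\rk(\Pi_{1}-Q)\leq D_{n}(r)$, so
\begin{equation}
\label{inf}
P_{\sigma}(Q,\Pi_{2},\dots,\Pi_{n})=\Tr[\tau Q]>p.
\end{equation}
Suppose that some $\lambda$ allows all the outcomes $Q,\Pi_{2},\dots,\Pi_{n}$. By (ii), the
definition of $\Pi'_{k}$ and $Q\leq\Pi_{1}$, it allows none of the outcomes with the further
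effects $I-\Pi'_{k}$. The other outcomes of the completed measurements have joint probabilities
proportional to those given by $\sigma'$, so (i) and (ii) hold for $\sigma'$. It follows that
$\lambda$ allows outcomes with effects $F_{2},\dots,F_{n}$, and this contradicts (ii) because
$P_{\sigma}(Q,F_{2},\dots,F_{n})=0$. The event of Eq.~(\ref{inf}) therefore never occurs in a
local model which respects the zeros.

This proves that Eq.~(\ref{main}) guarantees a Hardy-type proof for any number of particles and
any dimensions. The condition holds automatically when $r$ is finite and $\sigma_{1}$ has infinite
rank. A state of finite rank can thus have a local model for all measurements only if it is
supported on finite-dimensional local spaces, of dimension at most $D_{n}(r)$, and at most
$2e\,r^{2}$ in the case of two particles.

%--------------------------------------------------------------------------

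\end{document}
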